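\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\e{\varepsilon}
\DeclareMathOperator{\co}{co}

\title{A short proof of quantitative stability for sumsets in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Figalli and Jerison proved that if $A\subset\R^n$ is measurable and $|A+A|$ is
close to $|2A|$, then $A$ fills its convex hull up to an error controlled by a
power of $(|A+A|-|2A|)/|2A|$. We give a proof of their theorem in about a page,
using only the Brunn-Minkowski inequality and the theorems of Carath\'eodory and
Fubini. The exponent improves to $1/(n+1)$, and the constants are explicit.
In an appendix we deduce the sharp linear estimate of van Hintum, Spink, and Tiba.
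\end{abstract}

\section{Introduction}

For $X,Y\subset\R^n$ and $c\in\R$, we write
$$
X+Y:=\{x+y: x\in X,\ y\in Y\},\qquad cX:=\{cx: x\in X\}.
$$
We denote by $\co(X)$ the convex hull of $X$, and by $|X|$ its outer Lebesgue
measure. Let $A\subset\R^n$ be measurable, with $0<|A|<\infty$. The semisum
$\frac12(A+A)$ contains $A$, so the \textit{deficit}
$$
\delta(A):=\frac{\left|\frac12(A+A)\right|-|A|}{|A|}
$$
is nonnegative, and it vanishes when $A$ is convex. The stability problem is to
bound $|\co(A)\setminus A|$ in terms of $\delta(A)$.

On the line, the answer follows from a theorem of Freiman \cite{freiman} on sets
of integers. In higher dimension, Christ \cite{christ1,christ2} showed by a
compactness argument that $|\co(A)\setminus A|/|A|$ tends to zero with
$\delta(A)$. The first quantitative result is due to Figalli and Jerison
\cite[Theorem 1.2]{fj}: for $n\geq2$ there are computable constants
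$\delta_n,c_n>0$ such that $\delta(A)\leq\delta_n$ implies
\begin{equation}
\label{eq:FJ}
c_n\frac{|\co(A)\setminus A|}{|A|}\leq\delta(A)^{\alpha_n},\qquad
\alpha_n:=\frac{1}{8\cdot16^{n-2}n!(n-1)!}.
\end{equation}
Their proof is a long induction on the dimension, in which the fibers of $A$ are
replaced by segments and the endpoints of these segments are compared with
concave and convex functions.

Our purpose is to give a short and direct proof of the following stronger
statement.

\begin{theorem}
\label{thm:main}
Let $n\geq2$, and let $A\subset\R^n$ be a measurable set with $0<|A|<\infty$.
If $\delta(A)\leq(20n)^{-(n+1)}$, then
$$
\frac{|\co(A)\setminus A|}{|A|}\leq 20n\,\delta(A)^{1/(n+1)}.
$$
\end{theorem}

Since $\alpha_n\leq1/(n+1)$ and $\delta(A)\leq1$, this gives \eqref{eq:FJ} with
$\delta_n=(20n)^{-(n+1)}$ and $c_n=1/(20n)$.

The optimal exponent in \eqref{eq:FJ} is now known to be $1$. This was proved in
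\cite{fjSharp} for $n\leq3$, and by van Hintum, Spink, and Tiba \cite{hst} for
all $n$. Van Hintum and Keevash \cite{hk} then showed that the linear estimate
holds in the optimal range $\delta(A)<2^{-n}$. For sums of two different sets,
a quantitative estimate was obtained in \cite{fjBM}, and sharp ones by Figalli,
van Hintum, and Tiba \cite{fht}. These works do not provide a shortcut to
\eqref{eq:FJ}. In particular, both \cite{hst} and \cite{fht} begin by invoking
an earlier stability theorem, from \cite{fjBM} or \cite{christ2}, to know that
$A$ is already close to its convex hull.

The work closest to ours is \cite[Section 3]{hst}. There $\co(A)$ is a simplex,
and $A$ is shown to almost contain the homothetic copies of itself centered at
iterated averages of the vertices. The error grows with the number of averaging
steps. Steps 1 and 2 below are adapted from that argument, and we add two
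observations. First, if one keeps the geometric mean in the Brunn-Minkowski
inequality, the errors do not accumulate along a segment. (The same phenomenon
is familiar for approximately midpoint convex functions \cite{nn}.) This gives a
uniform estimate for \emph{every} center in $\co(A)$, with no assumption on the
shape or size of $\co(A)$. Second, integrating this estimate over the center
bounds $|\co(A)|$ at once. For convex bodies, integrating the volume of an
intersection over all translations is a classical device; see Rogers and
Shephard \cite{rs}.

Theorem \ref{thm:main} is proved in Section \ref{sect:main}, which is
independent of all the stability results mentioned above. In Appendix
\ref{app:sharp} we show that one more page, following the scheme of \cite{hst},
leads to the sharp exponent.

\section{Homothetic copies of $A$: Proof of Theorem \ref{thm:main}}
\label{sect:main}

We use two classical facts. The first is the Brunn-Minkowski inequality in
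multiplicative form \cite{gardner}: if $X,Y,Z\subset\R^n$ are measurable sets of
finite measure, then
\begin{equation}
\label{eq:BM}
\tfrac12(X+Y)\subset Z\qquad\Longrightarrow\qquad |Z|\geq\sqrt{|X|\,|Y|}.
\end{equation}
The second is Carath\'eodory's theorem \cite[Theorem 1.1.4]{sch}: each point of
$\co(A)$ is a convex combination of at most $n+1$ points of $A$.

The key estimate is the following.

\begin{proposition}
\label{prop:key}
Let $n\geq2$, let $A\subset\R^n$ be measurable with $|A|<\infty$, and assume that
$d:=\left|\frac12(A+A)\right|-|A|$ is finite. Let $s=2^{-k}$, with $k$ a positive
integer. Then
$$
\bigl|A\cap\bigl(sA+(1-s)x\bigr)\bigr|\geq s^n|A|-8nd\qquad\forall\,x\in\co(A).
$$
\end{proposition}

In Step 1 we prove the estimate for $x\in A$. In Step 2 we show that its left
hand side is almost log-concave at midpoints, and in Step 3 we use this to pass
from $A$ to $\co(A)$. Theorem \ref{thm:main} is deduced in Step 4.

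Fix a measurable set $S\supset\frac12(A+A)$ with
$|S|=\left|\frac12(A+A)\right|$, so that $A\subset S$ and $|S\setminus A|=d$.
For $x\in\R^n$, set
$$
A^x:=sA+(1-s)x,\qquad S^x:=sS+(1-s)x,\qquad f(x):=|A\cap A^x|.
$$
The function $f$ is continuous, because translations are continuous in $L^1$.

\subsection*{Step 1: The estimate holds on $A$}
Let $a\in A$ and $h(y):=(y+a)/2$. Then $h(A)\subset S$, and the $k$-th iterate
of $h$ maps $A$ onto $A^a$. Hence
$$
|A^a\setminus A|\leq\sum_{j=0}^{k-1}\bigl|h^{j+1}(A)\setminus h^j(A)\bigr|
=\sum_{j=0}^{k-1}2^{-jn}\,|h(A)\setminus A|\leq2d,
$$
that is,
\begin{equation}
\label{eq:onA}
f(a)\geq s^n|A|-2d\qquad\forall\,a\in A.
\end{equation}

\subsection*{Step 2: $f$ is almost log-concave at midpoints}
Let $x,y\in\R^n$ and $z:=(x+y)/2$. Since $\frac12(A+A)\subset S$ and
$\frac12(A^x+A^y)\subset S^z$, we have
$$
\tfrac12\bigl((A\cap A^x)+(A\cap A^y)\bigr)\subset S\cap S^z.
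$$
The set on the right has measure at most
$f(z)+|S\setminus A|+|S^z\setminus A^z|\leq f(z)+2d$. So, by \eqref{eq:BM},
\begin{equation}
\label{eq:mid}
f\Bigl(\frac{x+y}2\Bigr)\geq\sqrt{f(x)f(y)}-2d.
\end{equation}

\subsection*{Step 3: The estimate holds on $\co(A)$}
We claim that, for $p,q\in\R^n$ and $\tau\geq8d$,
\begin{equation}
\label{eq:segment}
f(p),f(q)\geq\tau\qquad\Longrightarrow\qquad
f\geq\tau-6d\quad\text{on the segment }[p,q].
\end{equation}
Indeed, the set $G:=\{x\in[p,q]: f(x)\geq\tau-6d\}$ is closed and contains $p$
and $q$. Since $\tau(\tau-6d)-(\tau-4d)^2=2d(\tau-8d)\geq0$, inequality
\eqref{eq:mid} gives
$$
f\Bigl(\frac{x+p}2\Bigr)\geq\sqrt{\tau(\tau-6d)}-2d\geq\tau-6d
\qquad\forall\,x\in G,
$$
and likewise with $q$ in place of $p$. Thus $G$ is invariant under the maps
$x\mapsto(x+p)/2$ and $x\mapsto(x+q)/2$. It therefore contains all dyadic points
of $[p,q]$, and being closed it is the whole segment. This proves
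\eqref{eq:segment}.

We may assume that $s^n|A|\geq8nd$, as otherwise the proposition is trivial.
The numbers $\tau_j:=s^n|A|-(6j+2)d$ then satisfy $\tau_j\geq(2n+4)d\geq8d$ for
$0\leq j\leq n-1$. A convex combination of $j+1$ points of $A$ lies on a segment
joining a point of $A$ to a convex combination of $j$ points of $A$. Hence, by
\eqref{eq:onA}, \eqref{eq:segment}, and induction on $j=0,\ldots,n$, we have
$f\geq\tau_j$ at every convex combination of $j+1$ points of $A$.
By Carath\'eodory's theorem, $f\geq\tau_n\geq s^n|A|-8nd$ on $\co(A)$, which
proves Proposition \ref{prop:key}.\qed

\subsection*{Step 4: Conclusion of the proof}
Let $A$ be as in Theorem \ref{thm:main}. After a dilation we may assume that
$|A|=1$, so that $d=\delta(A)$. By Proposition \ref{prop:key} and Fubini's
theorem,
\begin{equation}
\label{eq:fubini}
(s^n-8nd)\,|\co(A)|\leq\int_{\R^n}f(x)\,dx
=\int_A\Bigl|\frac{y-sA}{1-s}\Bigr|\,dy=\frac{s^n}{(1-s)^n}.
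\end{equation}
If $d=0$, letting $s\to0$ gives $|\co(A)|\leq1$, and we are done. Otherwise, set
$\e:=d^{1/(n+1)}\leq1/(20n)$ and choose $s=2^{-k}\in[\e,2\e)$. Then
$8nd/s^n\leq8n\e<1$, so \eqref{eq:fubini} shows that $|\co(A)|$ is finite and
$$
\frac1{|\co(A)|}\geq(1-s)^n\Bigl(1-\frac{8nd}{s^n}\Bigr)
\geq(1-2n\e)(1-8n\e)\geq1-10n\e\geq\frac12.
$$
Therefore $|\co(A)\setminus A|=|\co(A)|-1\leq10n\e\,|\co(A)|\leq20n\e$.
This proves Theorem \ref{thm:main}.\qed

\appendix

\section{A sharp version of Theorem \ref{thm:main}}
\label{app:sharp}

Here we give a self-contained proof of the linear estimate.

\begin{theorem}[van Hintum, Spink, and Tiba \cite{hst}]
\label{thm:sharp}
For every $n\geq2$ there are computable constants $\delta_n',C_n>0$ such that
every measurable set $A\subset\R^n$ with $0<|A|<\infty$ and
$\delta(A)\leq\delta_n'$ satisfies
$$
|\co(A)\setminus A|\leq C_n\,\delta(A)\,|A|.
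$$
\end{theorem}

The plan is that of \cite{hst}: the semisum contains all of $\co(A)$ except for
a thin boundary layer, and in each simplex of a triangulation this layer is
covered by homothetic simplices of small total volume. Proposition
\ref{prop:key} and an explicit covering shorten the argument, at the price of a
larger constant than the value $C_n=(4n)^{5n}$ obtained there.

Let $k$ be the least positive integer such that $m:=2^kn\geq2n^n$, and set
$$
s:=2^{-k}=\frac nm,\qquad
\delta_n':=\bigl(100n(2m)^n\bigr)^{-(n+1)},\qquad C_n:=18n\,m^{n-1}.
$$
Assume that $|A|=1$, write $K:=\co(A)$, and let $S$ be as in Section
\ref{sect:main}. By Theorem \ref{thm:main},
\begin{equation}
\label{eq:small}
|K\setminus A|\leq\tfrac15(2m)^{-n}.
\end{equation}

\subsection*{Step 1: $S$ contains most of $K$}
We claim that there is a point $o\in A$ such that
\begin{equation}
\label{eq:core}
(1-\lambda)K+\lambda o\subset S\qquad\forall\,\lambda\in[1/m,1].
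\end{equation}
Consider the Macbeath regions $M_y:=K\cap(2y-K)$, which are empty for
$y\notin K$. By Fubini's theorem $\int_K|M_y|\,dy=2^{-n}|K|^2$, so
\eqref{eq:small} and $|K|\geq1$ give
$$
\int_A|M_y|\,dy\geq2^{-n}|K|^2-|K|\,|K\setminus A|\geq2^{-n-1}.
$$
Hence we can choose $o\in A$ with $|M_o|\geq2^{-n-1}$.

Let $y=(1-\lambda)x+\lambda o$, with $x\in K$ and $\lambda\in[1/m,1]$. The set
$(1-\lambda)x+\lambda M_o$ lies in $K$ and is symmetric about $y$, so it is
contained in $M_y$. Thus $|M_y|\geq\frac12(2m)^{-n}>2|K\setminus A|$, and there
is $z\in M_y$ such that both $z$ and $2y-z$ belong to $A$. Then $y\in S$,
proving \eqref{eq:core}.

\subsection*{Step 2: The linear estimate holds in a simplex}
Let $T$ be an $n$-dimensional simplex with vertices $v_0=o$ and
$v_1,\ldots,v_n\in A$, and set $d_T:=|(S\setminus A)\cap T|$. We show that
\begin{equation}
\label{eq:simplex}
|T\setminus A|\leq C_n\,d_T.
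\end{equation}
The set $B:=A\cap T$ satisfies $\co(B)=T$ and $\frac12(B+B)\subset S\cap T$,
so that $\left|\frac12(B+B)\right|-|B|\leq d_T$. Write $T^x:=sT+(1-s)x$.
Proposition \ref{prop:key}, applied to $B$, gives
$|A\cap T^x|\geq s^n|B|-8n\,d_T$ for $x\in T$, that is,
\begin{equation}
\label{eq:holes}
|T^x\setminus A|\leq s^n|T\setminus A|+8n\,d_T\qquad\forall\,x\in T.
\end{equation}

Let $y\in T\setminus S$ have barycentric coordinates
$\lambda_0,\ldots,\lambda_n$. By \eqref{eq:core} we have $\lambda_0<1/m$, so
$$
\sum_{i=1}^n\lfloor m\lambda_i\rfloor
=\sum_{i=0}^n\lfloor m\lambda_i\rfloor>m-(n+1).
$$
Hence there are integers $0\leq k_i\leq m\lambda_i$, for $i=1,\ldots,n$, with
sum $m-n$. Set $x:=\frac1{m-n}\sum_{i=1}^nk_iv_i\in T$. Then
$$
y-(1-s)x=\lambda_0v_0+\sum_{i=1}^n\Bigl(\lambda_i-\frac{k_i}m\Bigr)v_i\in sT,
$$
because the coefficients are nonnegative and add up to $n/m=s$. Thus $y\in T^x$.
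There are at most $m^{n-1}$ choices for $(k_1,\ldots,k_n)$, so $T\setminus S$ is
covered by at most $m^{n-1}$ of the sets $T^x\setminus A$. By \eqref{eq:holes},
$$
|T\setminus A|=d_T+|T\setminus S|
\leq d_T+m^{n-1}\bigl(s^n|T\setminus A|+8n\,d_T\bigr).
$$
Since $m^{n-1}s^n=n^n/m\leq1/2$, this implies \eqref{eq:simplex}.

\subsection*{Step 3: Summing over a triangulation}
Let $P$ be an $n$-dimensional polytope which is the convex hull of $o$ and
finitely many other points of $A$. Triangulate $\partial P$ without adding
vertices, join each $(n-1)$-simplex to $o$, and discard the degenerate simplices
so obtained. This decomposes $P$ into simplices as in Step 2, with disjoint
interiors. Adding the estimates \eqref{eq:simplex}, we get
$$
|P\setminus A|\leq C_n|S\setminus A|=C_n\,\delta(A).
$$
Every compact subset of the interior of $K$ lies in such a polytope, and
$|\partial K|=0$. Hence $|K\setminus A|\leq C_n\,\delta(A)$, which proves
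Theorem \ref{thm:sharp}.\qed

\end{document}
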